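\documentclass[12pt]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
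\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Exact bounds for composition factors]{Exact bounds for the composition factors of order divisible by $p$ in completely reducible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension $d$ and every power $q$ of a prime $p$, we find the largest number of composition factors of order $p$ in a completely reducible subgroup of $\GL(d,q)$. We also find the exact maximum when every composition factor not of Lie type in characteristic $p$ is counted, weighted by the exponent of $p$ in its order. This sharpens a theorem of Giudici, Glasby, Li and Verret and one of Mar\'oti and Skresanov, and shows that the best constant in the latter is~$2$. After factoring out the largest normal $p$-subgroup, we solve the first problem over algebraically closed fields of every characteristic.
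\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $p$ is a prime, $q=p^f$, and $G$ is a finite group. We write $v_p(n)$ for the exponent of $p$ in an integer $n$, and $c_p(G)$ for the number of factors of order $p$ in a composition series of $G$. Our first theorem gives the exact maximum of $c_p(G)$ in each dimension.

\begin{theorem}\label{T1}
The maximum of $c_p(G)$ over the completely reducible subgroups $G$ of $\GL(d,q)$ is
\begin{equation}\label{E1}
\alpha_q(d)=\begin{cases}
\sum_{j\ge0}\fl{\frac{d}{(p-1)p^j}}&\textup{if $p$ is a Fermat prime,}\\[4pt]
\fl{\frac{2d}{3}}+\sum_{j\ge0}\fl{\frac{d}{3\cdot2^j}}&\textup{if $p=2$ and $f$ is even,}\\[4pt]
v_p(d!)&\textup{otherwise,}
\end{cases}
\end{equation}
and it is attained by a soluble group. If the irreducible components of $G$ have dimensions $d_1,\dots,d_r$, then $c_p(G)\le\alpha_q(d_1)+\dots+\alpha_q(d_r)$.
\end{theorem}

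Here the \emph{Fermat primes} are the odd primes $p$ for which $p-1$ is a power of $2$, and the \emph{irreducible components} are the summands in a decomposition of $\F_q^d$ as a direct sum of irreducible $G$-modules.

Giudici, Glasby, Li and Verret~\cite[Theorem~1]{GGLV} proved that $c_p(G)\le(\eps_qd-r)/(p-1)$, where $\eps_q$ is $p/(p-1)$, $4/3$ and $1$ in the three cases of~\eqref{E1}. Their bound follows from Theorem~\ref{T1}, and it can be an equality only if every $d_i$ has the form $(p-1)p^j$, $3\cdot2^j$ or $p^j$, respectively. For each $q$, its excess over $\alpha_q(d)$ when $r=1$ is unbounded (see Lemma~\ref{Larith}(e)). For odd $p$ and $p$-soluble $G$, the upper bound in Theorem~\ref{T1} is due to Winter~\cite{W}, following work of Dixon~\cite{D} on soluble groups.

Mar\'oti and Skresanov~\cite{MS} studied a larger invariant. Let $\Lie(p)$ be the class of simple groups of Lie type in characteristic $p$, and let $\nu_p(G)$ be the sum of $v_p(|S|)$ over the factors $S\notin\Lie(p)$ of a composition series of $G$. (Some exclusion is needed for a linear bound, as $\SL(d,q)$ shows.) They proved that $\nu_p(G)\le C(d-r)/(p-1)$ for an absolute constant~$C$. They do not compute $C$, and their proof produces a value of at least $28/3$. We determine the maximum of $\nu_p(G)$ as well.

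\begin{theorem}\label{T2}
Let $m$ and $\beta_q(1),\dots,\beta_q(m)$ be as in Table~\ref{Tab1}, and put $\beta_q(0)=0$. Write $d=km+i$ with $0\le i<m$. The maximum of $\nu_p(G)$ over the completely reducible subgroups $G$ of $\GL(d,q)$ is
\[
\beta_q(d)=k\beta_q(m)+v_p(k!)+\beta_q(i).
\]
If the irreducible components of $G$ have dimensions $d_1,\dots,d_r$, then $\nu_p(G)\le\beta_q(d_1)+\dots+\beta_q(d_r)$.
\end{theorem}

\begin{table}[ht]
\caption{The data for Theorem~\ref{T2} and Corollary~\ref{C1}.}\label{Tab1}
\begin{tabular}{l|c|l|c}
$q=p^f$&$m$&$\beta_q(1),\dots,\beta_q(m)$&$\eta_q$\\ \hline
$p=2$, $f$ odd&$8$&$0,1,1,4,4,6,6,9$&$5/4$\\
$p=2$, $f$ even&$6$&$0,1,3,4,4,8$&$3/2$\\
$p=3$&$2$&$0,1$&$3/2$\\
$p=5$, $f$ odd&$6$&$0,0,0,1,1,2$&$3/2$\\
$p=5$, $f$ even&$3$&$0,0,1$&$5/3$\\
$p=7$&$4$&$0,0,0,1$&$7/4$\\
$p=11$&$7$&$0,\dots,0,1$&$11/7$\\
$p\ge13$&$p-2$&$0,\dots,0,1$&$p/(p-2)$
\end{tabular}
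\end{table}

\begin{corollary}\label{C1}
If $G\le\GL(d,q)$ is completely reducible with $r$ irreducible components, then
\[
\nu_p(G)\le\frac{\eta_qd-r}{p-1}\qquad\text{and}\qquad\nu_p(G)\le\frac{2(d-r)}{p-1}.
\]
For each $q$, the first inequality is an equality for infinitely many $d$. The constant $2$ in the second is best possible.
\end{corollary}

We do not put $\Sp(4,2)'$, $G_2(2)'$ or ${}^2F_4(2)'$ in $\Lie(2)$, nor ${}^2G_2(3)'$ in $\Lie(3)$. The other convention can only decrease $\nu_p$, so our upper bounds hold under both. The convention affects sharpness only for $p=2$.

Over fields of characteristic other than $p$, the number $c_p(G)$ is not bounded in terms of $d$ and $p$; see~\cite[\S3]{GGLV}. The largest normal $p$-subgroup $O_p(G)$ turns out to be the only obstruction.

\begin{theorem}\label{T3}
Let $K$ be an algebraically closed field of any characteristic. The maximum of $c_p(G/O_p(G))$ over the finite completely reducible subgroups $G$ of $\GL(d,K)$ is $\alpha_K(d)$, where $\alpha_K$ is given by the first line of~\eqref{E1} if $p$ is a Fermat prime and $\chr K\ne2$, by the second if $p=2$ and $\chr K\ne3$, and by the third otherwise.
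\end{theorem}

Section~\ref{S2} contains the arithmetic of these functions and a reduction lemma. The groups attaining the bounds are built in Section~\ref{S3}. Theorems~\ref{T1} and~\ref{T2} are proved together in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}. As in~\cite{GGLV,MS}, an induction on $d$ along the lines of Aschbacher's theorem~\cite{A} leads to nearly simple groups. These are handled in Proposition~\ref{P}, using the classification of finite simple groups and published data on their representations. The paper ends with Corollary~\ref{C2}, which gives the exact maxima for arbitrary subgroups of $\GL(d,q)$ whose natural module has length at least $r$. We do not determine the maximum over \emph{irreducible} groups in every dimension.

\section{Preliminaries}\label{S2}

In what follows, $w$ is either $c_p$ or $\nu_p$. The field $K$ is either $\F_q$, in which case $\alpha_K$ means $\alpha_q$, or algebraically closed. We use Clifford's theorem freely. Put $\theta(n)=(p-1)v_p(n)$, and let $s_p(k)$ be the sum of the digits of $k$ in base $p$. Then $\theta(nn')=\theta(n)+\theta(n')$ and $\theta(n)\le|n|-1$, and Legendre's formula reads $\theta(k!)=k-s_p(k)$.

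\begin{lemma}\label{Lw}
We have $c_p(G)\le\nu_p(G)\le v_p(|G|)$, with equality throughout if $G$ is soluble. If $N\trianglelefteq G$, then $w(G)=w(N)+w(G/N)$. If $G$ is a subdirect product of $G_1,\dots,G_t$, then $w(G)\le w(G_1)+\dots+w(G_t)$.
\end{lemma}
\begin{proof}
Only the last claim needs comment. For $t=2$, the kernel of $G\to G_1$ is isomorphic to a normal subgroup of $G_2$. The general case follows by induction.
\end{proof}

Each of the three expressions in~\eqref{E1}, and each $\beta_q$, is a function $F$ with $F(0)=0$ and
\begin{equation}\label{Erec}
F(km+i)=kF(m)+v_p(k!)+F(i)\qquad(k\ge0,\ 0\le i<m).
\end{equation}
For the three lines of~\eqref{E1} we take $m=p-1$, $3$ and $p$, and then $(F(1),\dots,F(m))$ is $(0,\dots,0,1)$, $(0,1,3)$ and $(0,\dots,0,1)$. Call $F$ \emph{plain} if $m\le p$ and this sequence is $(0,\dots,0,1)$. The four functions that are not plain appear in Table~\ref{Tab2}. Put $\eta=((p-1)F(m)+1)/m$. This is $\eps_q$ for $F=\alpha_q$ and $\eta_q$ for $F=\beta_q$.

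\begin{table}[ht]
\caption{The functions that are not plain.}\label{Tab2}
\small
\begin{tabular}{l|*{14}{r}}
$d$&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$\alpha_q$, $p=2$, $f$ even&0&1&3&3&4&7&7&8&10&10&11&15&15&16\\
$\beta_q$, $p=2$, $f$ odd&0&1&1&4&4&6&6&9&9&10&10&13&13&15\\
$\beta_q$, $p=2$, $f$ even&0&1&3&4&4&8&8&9&11&12&12&17&17&18\\
$\beta_q$, $p=5$, $f$ odd&0&0&0&1&1&2&2&2&2&3&3&4&4&4
\end{tabular}
\end{table}

\begin{lemma}\label{Larith}
Let $F$ be one of these functions and let $a,b,t,d$ be positive integers.
\begin{enumerate}[{\rm (a)}]
\item $F(a)+F(b)\le F(a+b)$. In particular, $F$ is nondecreasing.
\item $tF(a)+v_p(t!)\le F(ta)$. In particular, $v_p(t!)\le F(t)$.
\item $\alpha_q(d)\le\beta_q(d)$.
\item If $F_q$ denotes $\alpha_q$ or $\beta_q$, and $t$ is prime, then $F_{q^t}(a)+v_p(t)\le F_q(ta)$.
\item $\eta d-(p-1)F(d)\ge\max\{1,s_p(\fl{d/m})\}$. The left side equals $1$ when $d=mp^j$. For $F=\alpha_q$, it equals $1$ in no other case, except when $d=\eps_q=1$.
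\item Let $d\ge6$. If $p$ is odd, then $\beta_q(d)\ge\fl{(d+1)/(p-1)}$. If $p=2$, then $\beta_q(d)\ge d-1$, and $\beta_q(d)\ge d+1$ for $d\ge16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $k!\,k'!$ divides $(k+k')!$, equation~\eqref{Erec} gives
\begin{equation}\label{Erec2}
F(km+y)\ge kF(m)+v_p(k!)+F(y)\qquad(k,y\ge0).
\end{equation}

(a) By~\eqref{Erec2} we may assume that $a,b<m$. The claim is then trivial for plain $F$, and is read from Table~\ref{Tab2} otherwise.

(b) We first show that $F(pa)\ge pF(a)+1$. Let $a=km+i$ with $0\le i<m$. If $k\ge1$, then $v_p((pk)!)=k+v_p(k!)\ge pv_p(k!)+1$, and we apply~\eqref{Erec2} and (a). Let $k=0$. For plain $F$ we have $F(pa)\ge F(m)=1$. Otherwise use Table~\ref{Tab2}, together with $F(20)=6$ in its last row. Now write $t=pu+y$ with $0\le y<p$. By (a) and induction on $t$,
\[
F(ta)\ge uF(pa)+v_p(u!)+yF(a)\ge tF(a)+u+v_p(u!)=tF(a)+v_p(t!).
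\]

(c) Let $m$ belong to $\alpha_q$. By inspection, $\beta_q(i)\ge\alpha_q(i)$ for $i\le m$. By (a) and (b), $\beta_q(km+i)\ge k\beta_q(m)+v_p(k!)+\beta_q(i)$, and the claim follows.

(d) If $F_{q^t}=F_q$, use (b). Otherwise $t=2$, $f$ is odd and $p\in\{2,5\}$. Let $m$ belong to $F_{q^2}$. By inspection, $F_q(2i)\ge F_{q^2}(i)+v_p(2)$ for $1\le i\le m$. For $a=km+i$ with $0\le i<m$, parts (a) and (b) now give
\[
F_q(2a)\ge kF_q(2m)+v_p(k!)+F_q(2i)\ge F_{q^2}(a)+v_p(2).
\]

(e) For $d=km+i$ with $0\le i<m$, Legendre's formula gives
\[
\eta d-(p-1)F(d)=s_p(k)+\bigl(\eta i-(p-1)F(i)\bigr).
\]
For $0<i<m$, the bracket is at least $1$ by inspection. For $F=\alpha_q$, it equals $1$ only if $i=\eps_q=1$.

(f) For $p=3$ use $\beta_q(d)\ge\fl{d/2}+\fl{d/6}$. Let $p\ge5$ and $v=\fl{(d+1)/(p-1)}\ge1$. If $\beta_q$ is plain, then $vm\le v(p-2)\le d$, so $\beta_q(d)\ge v$. If not, then $p=5$ and $d=6k+i$ with $k\ge1$ and $0\le i<6$. Here $v\le2k$ for $i\le3$, and $v\le2k+1$ for $i\ge4$, as required. Finally let $p=2$ and $d=km+i$ with $0\le i<m$. For even $f$, we have $\beta_q(d)\ge8k+i-1\ge d+1$. For odd $f$, we have $\beta_q(d)\ge d+k+v_2(k!)-2$, and $\beta_q(6)=\beta_q(7)=6$.
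\end{proof}

We need the following standard formula (see~\cite{Artin}). Let $x$ be an integer prime to $p$ with $|x|>1$, and with $x\equiv1\pmod4$ if $p=2$. Let $j$ be the order of $x$ modulo $p$. Then $v_p(x^{ij}-1)=v_p(x^j-1)+v_p(i)$ for $i\ge1$, so
\begin{equation}\label{Elte}
v_p\Bigl(\prod_{i=1}^k(x^i-1)\Bigr)=t\,v_p(x^j-1)+v_p(t!),\qquad\text{where }t=\fl{k/j}.
\end{equation}
In particular, if $t\ge1$ and the $p$-part of $x^j-1$ is at most $h$, then
\begin{equation}\label{Elte2}
\theta\Bigl(\prod_{i=1}^k(x^i-1)\Bigr)\le t(h-1)+t-1=th-1.
\end{equation}
Part (d) of the next lemma sharpens the estimate in~\cite[\S4.6]{GGLV}.

\begin{lemma}\label{Lsp}
Let $\ell\ne p$ be a prime, let $n=\ell^a$ with $a\ge1$, and let $S=|\Sp(2a,\ell)|$.
\begin{enumerate}[{\rm (a)}]
\item If $p$ and $\ell$ are odd, then $\theta(S)\le(n-1)/2$.
\item If $\ell=2$ and $a\ge3$, then $\theta(S)\le n$.
\item If $p=2$ and $n\ge11$, then $\theta(S)\le(n-3)/2$.
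\item If $K$ contains a primitive $\ell$th root of unity, then $v_p(S)\le\alpha_K(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply~\eqref{Elte} with $x=\ell^2$ and $k=a$. We may assume that $t\ge1$. Put $y=\ell^j$ and $u=v_p(y^2-1)$, so that $y^t\le n$ and $v_p(S)=tu+v_p(t!)$.

Let $p$ be odd, so that $p^u$ divides $y+1$ or $y-1$. Note that $t(y+1)\le y^t+1$ if $y\ge3$, or if $y=2$ and $t\ge3$. Thus (a) and (b) follow from~\eqref{Elte2}, with $h=(y+1)/2$ and $h=y+1$ respectively. For (d), let $m$ belong to $\alpha_K$. If $y\ge p^u$, then $y\ge up\ge um$. Otherwise $y=p^u-1$ is divisible by $p-1$. Then $\ell=2$, $p$ is a Fermat prime and $\chr K\ne2$, so $m=p-1$ and again $y\ge um$. Hence $n\ge ty\ge tum$, and $\alpha_K(n)\ge tu+v_p((tu)!)\ge v_p(S)$.

Let $p=2$. Then $j=1$, $v_2(S)\le a(u+1)-1$ and $u\le1+\log_2(\ell+1)\le\ell$. If $a\ge2$ and $n\ne9$, then $2a(\ell+1)+1\le\ell^a$, which gives (c). If $a=1$, then (c) follows from the logarithmic bound for $\ell\ge13$, and from $u=3$ for $\ell=11$. As $v_2(n!)\ge(n-1)/2$, part (d) holds for $n\ge11$. For $n=3,5,7,9$ we have $v_2(S)=3,3,4,7$. Now $v_2(5!)=3$ and $v_2(7!)=4$. If $\ell=3$, then $\alpha_K$ is given by the second line of~\eqref{E1}, so $\alpha_K(3)=3$ and $\alpha_K(9)=10$.
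\end{proof}

Given an absolutely irreducible finite quasisimple group $L\le\GL(n,K)$, let $T(L)\cong L/Z(L)$ be its image in $\PGL(n,K)$, and let $A(L)$ be the normaliser of $T(L)$ in $\PGL(n,K)$. As $L$ is perfect, Schur's lemma shows that $T(L)\le A(L)\le\Aut(T(L))$. The following form of Aschbacher's reduction~\cite{A} is well known. We prove it because we need the precise statement.

\begin{lemma}\label{Lred}
Let $V=K^d$ with $d\ge2$. Let $G\le\GL(V)$ be finite and completely reducible, and let $Z$ be its subgroup of scalars. Then one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $G$ is reducible.
\item $G$ transitively permutes the summands of some decomposition $V=V_1\oplus\dots\oplus V_t$ with $t\ge2$.
\item $K$ is finite and $G$ normalises a field $E\subseteq\End(V)$ of prime degree over $K$.
\item $d=d_1d_2$ with $d_1,d_2\ge2$, and $G/Z$ is a subdirect product of the projective images of finite irreducible groups $G_1\le\GL(d_1,K)$ and $G_2\le\GL(d_2,K)$.
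\item $d=\ell^a$ for a prime $\ell$ such that $K$ contains a primitive $\ell$th root of unity, and $G/Z$ has a normal $\ell$-subgroup $M/Z$ such that $G/M$ is an irreducible subgroup of $\Sp(2a,\ell)$.
\item $d=n^t$ with $n\ge2$ and $t\ge1$, and $G/Z$ has a normal subgroup $N/Z$ with $G/N\le\sym(t)$ and
$\prod_{i=1}^tT(L_i)\le N/Z\le\prod_{i=1}^tA(L_i)$, where each $L_i\le\GL(n,K)$ is quasisimple and absolutely irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i)--(iii) fail. Let $M/Z$ be a minimal normal subgroup of $G/Z$, and let $B$ be the $K$-span of $M$. By Clifford's theorem, $V$ is homogeneous for $M$, so $B$ is a matrix algebra over a field. This field is normalised by $G$, and so it equals $K$. Thus $V=U_1\otimes U_2$ with $B=\End(U_1)$ and $\dim U_1\ge2$. Conjugation on $B$ and on its centraliser embeds $G/Z$ in $\PGL(U_1)\times\PGL(U_2)$. Both projections are irreducible because $G$ is, and both lift to finite linear groups. If $\dim U_2\ge2$, we have (iv). So assume that $M$ is absolutely irreducible, whence $C_G(M)=Z$.

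Suppose that $M/Z$ is an elementary abelian $\ell$-group. Commutation defines a $G$-invariant nondegenerate alternating form on $M/Z$, with values in the $\ell$th roots of unity. Coset representatives of $Z$ in $M$ span $\End(V)$. They are linearly independent, as they afford distinct characters of $M$ under conjugation. So $|M/Z|=d^2$. By nondegeneracy, an automorphism of $M$ that is trivial on $Z$ and on $M/Z$ is inner. Hence $G/M$ acts faithfully on $M/Z$, and (v) holds.

Otherwise $M=ZL_1\cdots L_t$, where the $L_i$ are commuting quasisimple groups permuted transitively by $G$. The span $B_i$ of $L_i$ is semisimple and its centre commutes with $M$. Therefore the $B_i$ are full matrix algebras over $K$ of a common degree $n$, and $\End(V)=B_1\otimes\dots\otimes B_t$. Let $N$ be the intersection of the groups $N_G(L_i)$. Conjugation on the $B_i$ embeds $N/Z$ in $\prod_iA(L_i)$, and (vi) holds.
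\end{proof}

\section{Examples}\label{S3}

The construction below adapts the iterated wreath products of~\cite[\S3]{GGLV} to all dimensions.

\begin{lemma}\label{Lwr}
Let $H\le\GL(m,K)$ be finite and completely reducible with no trivial component, and let $P$ be a Sylow $p$-subgroup of $\sym(k)$. Then $H\wr P\le\GL(km,K)$ is completely reducible, and $w(H\wr P)=kw(H)+v_p(k!)$. If $O_p(H)=1$, then $O_p(H\wr P)=1$.
\end{lemma}
\begin{proof}
Take a component $U$ of $H$ and an orbit of $P$. The copies of $U$ indexed by this orbit are pairwise nonisomorphic irreducible modules for the base group $H^k$, and $P$ permutes them transitively. So their sum is irreducible. This proves complete reducibility, and Lemma~\ref{Lw} gives the formula. If $O_p(H)=1$, then $O_p(H\wr P)$ meets $H^k$ trivially and so centralises it. As $H\ne1$, this forces $O_p(H\wr P)\le H^k$, and hence $O_p(H\wr P)=1$.
\end{proof}

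Suppose that, for $1\le i\le m$, we have a completely reducible group $H_i\le\GL(i,K)$ with $w(H_i)=F(i)$ and $O_p(H_i)=1$, and that $H_m$ has no trivial component. Put $H_0=1$. By~\eqref{Erec} and Lemma~\ref{Lwr}, the group $(H_m\wr P)\times H_i$ attains $F(km+i)$ and has no nontrivial normal $p$-subgroup. When $F(i)=F(i-1)$, we obtain $H_i$ by adding a trivial component to $H_{i-1}$. So it is enough to supply $H_i$ when $F(i)>F(i-1)$. The groups supplied are irreducible over $K$ or over a finite subfield, so they are completely reducible over $K$ with no trivial component.

\begin{example}\label{Ex1}
The following soluble groups show that Theorems~\ref{T1} and~\ref{T3} are sharp.

For the first line of~\eqref{E1}, let $p=2^a+1$ and let $E$ be extraspecial of order $2^{1+2a}$ and minus type. As $\chr K\ne2$, the group $E$ has a unique faithful irreducible representation over $K$, which is absolutely irreducible of degree $p-1$. It also has an automorphism of order $p$. This is induced by a matrix $g$, which we may rescale so that $g^p=1$. Take $H_{p-1}=E\langle g\rangle$.

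For the second line, $K$ contains a primitive cube root of unity. Take $H_2=\sym(3)$, and take $H_3=3^{1+2}\rtimes Q_8$ in its Weil representation. In characteristic $2$, the latter is $\SU(3,2)$.

For the third line, take $H_p=\Gamma\mathrm{L}(1,p^p)\le\GL(p,p)$ if $K=\F_q$. If $K$ is algebraically closed, take the monomial group $H_p=\CC_\ell\wr\CC_p$, for a prime $\ell$ different from $p$ and $\chr K$.
\end{example}

\begin{example}\label{Ex2}
The following groups show that Theorem~\ref{T2} is sharp. The embeddings can be found in~\cite{Atlas,BHR}.
\begin{itemize}
\item For $p=2$, take $H_2=\SL(2,2)$ and $H_4=\Sp(4,2)\cong\sym(6)$. If $f$ is odd, take $H_6=G_2(2)\le\Sp(6,2)$ and $H_8=H_4\wr\CC_2$. If $f$ is even, take $H_3=\SU(3,2)$ and $H_6=3.\PSU(4,3).2\le\SU(6,2)$.
\item For $p=3$, take $H_2=\SL(2,3)$.
\item For $p=5$ and $f$ odd, take $H_4$ from Example~\ref{Ex1} and $H_6=2.J_2\le\Sp(6,5)$. For $f$ even, take $H_3=3.\alt(7)\le\SU(3,5)$.
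\item For $p=7$, take $H_4=2.\alt(7)\le\Sp(4,7)$.
\item For $p=11$, take $H_7=J_1\le G_2(11)\le\GL(7,11)$.
\item For $p\ge13$, take $H_{p-2}=\alt(p)$ on its fully deleted permutation module.
\end{itemize}
The groups of degree less than $p$ here are familiar from Blau and Zhang's classification~\cite{BZ} of the linear groups of such degrees.
\end{example}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S4}

Let $(w,F_q)$ be $(c_p,\alpha_q)$ or $(\nu_p,\beta_q)$, and let $G\le\GL(d,q)$ be completely reducible. By Section~\ref{S3}, only the upper bounds remain. We show that $w(G)\le F_q(d)$ by induction on $d$, for all $q$ at once. The bound in terms of components then follows from Lemma~\ref{Lw}. Groups of scalars have order prime to $p$, so they do not affect $w$. This settles $d=1$, and for $d\ge2$ we go through the cases of Lemma~\ref{Lred}.

\subsection{Reducible and imprimitive groups}\label{SS1}
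In case (i), $G$ is a subdirect product of irreducible groups of degrees $d_i<d$. By induction and Lemma~\ref{Larith}(a), $w(G)\le\sum_iF_q(d_i)\le F_q(d)$.

In case (ii), let $N$ be the kernel of the action on the summands. It is a subdirect product of $t$ completely reducible groups of degree $d/t$. By induction and Lemma~\ref{Larith}(b),
\[
w(G)=w(N)+w(G/N)\le tF_q(d/t)+v_p(t!)\le F_q(d).
\]

\subsection{Extension field groups}
In case (iii), let $|E|=q^t$ and $N=C_G(E)$, so that $|G:N|$ divides $t$. As $V$ is a completely reducible $\F_qN$-module and $\F_q$ is perfect, $E\otimes_{\F_q}V$ is a completely reducible $EN$-module. Hence so is its quotient $V$. By induction and Lemma~\ref{Larith}(d), $w(G)\le F_{q^t}(d/t)+v_p(t)\le F_q(d)$.

\subsection{Tensor product groups}\label{SS3}
In case (iv), we have $d_1+d_2\le d$, and so
\[
w(G)\le w(G_1)+w(G_2)\le F_q(d_1)+F_q(d_2)\le F_q(d).
\]

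\subsection{Normalisers of groups of symplectic type}
In case (v), $\ell\ne p$. By Lemmas~\ref{Lsp}(d) and~\ref{Larith}(c), $w(G)\le v_p(|\Sp(2a,\ell)|)\le\alpha_q(d)\le F_q(d)$.

\subsection{Nearly simple groups and their tensor powers}
Case (vi) rests on the following result.

\begin{proposition}\label{P}
Let $\chr K=p$, and let $L\le\GL(n,K)$ be finite, quasisimple and absolutely irreducible. Put $T=T(L)$ and $A=A(L)$.
\begin{enumerate}[{\rm (a)}]
\item $|A:T|$ divides $n!$.
\item If $K=\F_q$ and $T\notin\Lie(p)$, then $v_p(|A|)\le\beta_q(n)$.
\end{enumerate}
\end{proposition}

The proposition gives $w(T)+v_p(|A:T|)\le F_q(n)$. Indeed, if $w=c_p$ or $T\in\Lie(p)$, then $w(T)=0$ and we use (a) with Lemma~\ref{Larith}(b). Otherwise we use (b). Thus, in case (vi),
\[
w(G)\le tF_q(n)+v_p(t!)\le F_q(tn)\le F_q(n^t)=F_q(d),
\]
which completes the induction.

It remains to prove Proposition~\ref{P}. Orders of simple groups and of their automorphism groups are taken from~\cite{Atlas}. If $T$ is of Lie type, with parameter $s=\ell^e$ for a prime $\ell$, we write $|\Out(T)|=\delta\gamma e$. Here $\delta$ counts the diagonal automorphisms, and $\gamma$, a divisor of $6$, accounts for graph automorphisms and twisting. Thus $\gamma=2$ for $\PSU(k,s)$, and $\gamma=1$ for the Suzuki and Ree groups.

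\subsubsection{Defining characteristic}
Let $T\in\Lie(p)$, with $s=p^e$. Only (a) is at issue, and we may take $K$ to be algebraically closed. The centre of $L$ has order prime to $p$, and the exceptional part of the Schur multiplier of $T$ is a $p$-group~\cite[\S6.1]{GLS}. So $L$ is a quotient of the simply connected version of $T$. By Steinberg's theorem (see~\cite{St} and~\cite[\S5.4]{KL}), the module $K^n$ has a unique expression
\[
M_0\otimes M_1^{(1)}\otimes\dots\otimes M_{e-1}^{(e-1)}.
\]
Here $(i)$ denotes the $i$th Frobenius twist, and the $M_i$ are $p$-restricted irreducible modules for the algebraic group, with highest weights supported on the short simple roots in the Suzuki and Ree cases. Let $I\subseteq\ZZ/e\ZZ$ be the nonempty set of those $i$ for which $M_i$ is nontrivial.

Let $X$ be generated by the inner, diagonal and field automorphisms of $T$, and by those graph automorphisms that come from automorphisms of the algebraic group. Then $X$ has index at most $2$ in $\Aut(T)$. There is a surjection $\sigma\colon X\to\ZZ/e\ZZ$ that maps the standard Frobenius automorphism to $1$ and the inner, diagonal and graph generators to $0$. Twisting the module by $x\in X$ translates $I$ by $\sigma(x)$. Put $t=|\sigma(A\cap X)|$. Then $|A:T|$ divides $\delta\gamma t$. Since $A$ fixes the isomorphism class of the module, $I$ is a union of cosets of a subgroup of order $t$. Hence $n\ge n_0^t\ge tn_0$, where $n_0$ is the least dimension of a nontrivial irreducible module for the algebraic group.

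In type $A_1$ we have $\delta\gamma\le2=n_0$. In type $A_{k-1}$ with $k\ge3$, we have $\delta\gamma\mid2k$ and $n_0=k$. In all other types, $\delta\gamma\mid24$ and $n_0\ge4$. So $\delta\gamma$ always divides $n_0!$. Therefore $|A:T|$ divides $t\cdot n_0!$, which divides $(tn_0)!$ and hence $n!$.

\medskip
From now on $T\notin\Lie(p)$. The groups in Table~\ref{Tab4} are set aside until \S\ref{small}. For most other groups we find an integer $R$ with $6\le R\le n$ such that
\begin{equation}\label{Estar}
|\Out(T)|\le R\qquad\text{and}\qquad
\theta(|\Aut(T)|)\le\begin{cases}R+1&\text{if $p$ is odd,}\\R-1&\text{if $p=2$.}\end{cases}
\end{equation}
By Lemma~\ref{Larith}(f), this implies both parts of the proposition. For groups of Lie type, $R$ is the Landazuri--Seitz bound~\cite{LS}, as listed in~\cite[Table~5.3.A]{KL}, or a smaller number. The one exception is $\PSL(k,s)$ with $k\ge3$, where we use~\cite{GT}. All the exceptions to these bounds are among the groups set aside.

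\subsubsection{Alternating groups}
Let $T=\alt(k)$ with $k\ge10$. Then $n\ge R=k-2$ by~\cite[Proposition~5.3.7]{KL}, and $\Aut(T)=\sym(k)$. So (a) holds. As $\theta(k!)\le k-1=R+1$, part (b) follows from Lemma~\ref{Larith}(f) if $p$ is odd or $k\ge18$. For $k=10,12,14,16$ we have $v_2(k!)=v_2((k+1)!)=8,10,11,15$, and Table~\ref{Tab2} shows that these numbers are at most $\beta_q(k-2)$.

\subsubsection{The groups $\PSL(2,s)$, and $\PSp(2k,s)$ with $s$ odd}
Regard $\PSL(2,s)$ as the case $k=1$. For odd $s$ we have $s^k\ge13$ and $R=(s^k-1)/2$. For even $s$ we have $s\ge8$ and $R=s-1$. In both cases $|\Out(T)|\le2e\le R$. Moreover $|\Aut(T)|=e\,|\Sp(2k,s)|$, which is the order of a field extension subgroup of $\Sp(2ke,\ell)$. So~\eqref{Estar} follows from Lemma~\ref{Lsp}(a)--(c).

\subsubsection{The groups $\PSL(k,s)$ and $\PSU(k,s)$ with $k\ge3$}
Put $x=s$ and $x=-s$ respectively, and let $h(i)=|x^i-1|/|x-1|$. This is nondecreasing in $i$. We may take $R=h(k)-2$ in the linear case and $R=h(k)-1$ in the unitary case. In both cases,
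\[
R\ge s^{k-2}(s-1)\qquad\text{and}\qquad
|\Aut(T)|=2e\,s^{k(k-1)/2}\prod_{i=2}^k|x^i-1|.
\]
If $s\ge3$, then $|\Out(T)|\le2ek\le s^{k-2}(s-1)$. If $s=2$, then $k\ge5$ and $|\Out(T)|\le6\le R$. There are three cases for $\theta(|\Aut(T)|)$.

First let $p$ be odd and $p\nmid e$. Let $j$ be the order of $x$ modulo $p$, and let $t=\fl{k/j}$. We may assume that $t\ge1$. Suppose that $j\ge2$, so that $x^j-1$ and $h(j)$ have the same $p$-part. Put $y=s^j\ge4$. For $t\ge2$ we have $h(tj)/h(j)\ge(y^t-1)/(y+1)\ge t$. Hence~\eqref{Elte2} gives
\[
\theta(|\Aut(T)|)\le t\,h(j)-1\le h(k)-1\le R+1.
\]
Suppose that $j=1$. Then either $s\ge4$, or $x=-2$ and $k\ge6$. By~\eqref{Elte},
\[
\theta(|\Aut(T)|)=(k-1)\theta(x-1)+\theta(k!)\le(k-1)(s+1)\le s^{k-2}(s-1)+1\le R+1.
\]

Next let $p$ be odd and $p\mid e$, and put $y=\log_2s\ge p\ge3$. The $p$-part of $|\Aut(T)|$ is at most $e\prod_{i=2}^k(s^i+1)\le s^{k(k+1)/2}$. Since $y(y-1)\le s-1$ and $k(k+1)/2\le8^{k-2}$,
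\[
\theta(|\Aut(T)|)\le(y-1)\,y\,k(k+1)/2\le(s-1)s^{k-2}\le R.
\]

Finally let $p=2$, and put $u=v_2(s^2-1)$. Then $v_2(e)\le u-3$ and $v_2(x^i-1)\le u+v_2(i)$, so $v_2(|\Aut(T)|)\le k(u+1)-3$. If $s\ge5$, then $u+1\le s-1$ and $k\le s^{k-2}$, so this is less than $R$. If $s=3$, it equals $4k-3$. Here either $k\ge5$ and $R\ge2\cdot3^{k-2}$, or $T=\PSL(3,3)$ and $R=11$. In both cases $4k-3<R$.

\subsubsection{The other groups of Lie type}
We have $\theta(\gamma e)\le e+1\le s$. We also have
\begin{equation}\label{Ehalf}
\theta(s^{2i}-1)\le s^i.
\end{equation}
For odd $p$ this holds because $p$ divides at most one of $s^i\pm1$. For $p=2$ it holds because $v_2(s^{2i}-1)\le1+\log_2(s^i+1)$. Now $|\Aut(T)|$ is $\gamma e$ times the order of the simply connected version of $T$. We estimate the factors in its order formula by~\eqref{Ehalf} or by $\theta(N)\le N-1$, and use $s+(s+s^2+\dots+s^k)\le2s^k$. This gives the bounds $\theta(|\Aut(T)|)\le B$ in Table~\ref{Tab3}. For $G_2$, ${}^3D_4$, ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, in this order, we first factorise as follows:
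\begin{gather*}
s^6-1=(s^2-1)(s^2+s+1)(s^2-s+1),\\
s^8+s^4+1=(s^4+s^2+1)(s^4-s^2+1),\\
s^2+1=(s+\sqrt{2s}+1)(s-\sqrt{2s}+1),\\
(s-1)(s^3+1)=(s^2-1)(s+\sqrt{3s}+1)(s-\sqrt{3s}+1),\\
s^6+1=(s^2+1)(s^4-s^2+1).
\end{gather*}
In every row $B<R$ and $|\Out(T)|\le24e\le R$, so~\eqref{Estar} holds.

\begin{table}[ht]
\caption{The other groups of Lie type.}\label{Tab3}
\small
\begin{tabular}{l|l|l|l}
$T$&range&$B$&$R$\\ \hline
$\Sp(2k,s)$, $s$ even, $k\ge2$&$s^k\ge32$&$2s^k$&$s^{k-1}(s^{k-1}-1)(s-1)/2$\\
$\Omega(2k+1,s)$, $s$ odd, $k\ge3$&$s^k\ne27$&$2s^k$&$s^{k-1}(s^{k-1}-1)$\\
$\mathrm{P}\Omega^\pm(2k,s)$, $k\ge4$&$s^k\ne16$&$2s^k$&$(s^{k-1}+1)(s^{k-2}-1)$\\
$G_2(s)$&$s\ge5$&$2s^2+3s$&$s(s^2-1)$\\
${}^3D_4(s)$&$s\ge3$&$2s^4+s^3+2s$&$s^3(s^2-1)$\\
$F_4(s)$&$s\ge3$&$2s^6$&$s^6(s^2-1)$\\
$E_6(s)$, ${}^2E_6(s)$, $E_7(s)$&all $s$&$2s^9$&$s^9(s^2-1)$\\
$E_8(s)$&all $s$&$2s^{15}$&$s^{27}(s^2-1)$\\
${}^2B_2(s)$&$s\ge32$&$3s+e$&$(s-1)\sqrt{s/2}$\\
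${}^2G_2(s)$&$s\ge27$&$4s$&$s(s-1)$\\
${}^2F_4(s)$&$s\ge8$&$2s^4$&$s^4(s-1)\sqrt{s/2}$
\end{tabular}
\end{table}

\subsubsection{The larger sporadic groups}
Here $|\Out(T)|\le2$, and lower bounds $R$ for $n$ are given by Jansen~\cite{J}. In the following table, $B$ is the maximum of $\theta(|\Aut(T)|)$ over all odd primes $p$.
\[
\begin{array}{c|ccccccccc}
T&\mathrm{HS}&\mathrm{McL}&\mathrm{Co}_3&\mathrm{Co}_2&\mathrm{Co}_1&\mathrm{Fi}_{22}&\mathrm{Ru}&\mathrm{O'N}&\mathrm{He}\\ \hline
R&20&21&22&22&24&27&28&45&50\\
B&12&12&22&22&22&18&28&30&18\\
v_2(|\Aut(T)|)&10&8&10&18&21&18&14&10&11
\end{array}
\]
The eight sporadic groups that appear neither here nor in Table~\ref{Tab4} have $n\ge111$, and $\theta(|\Aut(T)|)\le70$ for every $p$. So~\eqref{Estar} holds for all seventeen groups.

\subsubsection{The groups set aside}\label{small}
For each group in Table~\ref{Tab4}, the number $R$ is a lower bound for $n$ in every characteristic $p$ with $T\notin\Lie(p)$; see~\cite[\S5.3]{KL} and~\cite{HM,J}. Except for $\alt(6)$, the order of $\Out(T)$ divides $R!$, which proves (a). For $\alt(6)$, part (a) is clear if $n\ge4$. If $n=3$, then $L=3.\alt(6)$. Here $A$ centralises $Z(L)$ while $\sym(6)$ inverts it, so $|A:T|\le2$.

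\begin{table}[p]
\caption{The groups set aside.}\label{Tab4}
\small
\begin{tabular}{l|l|c|c|l}
$T$&$|\Aut(T)|$&$|\Out(T)|$&$R$&pairs $(p,n_1)$\\ \hline
$\alt(5)$&$2^3\cdot3\cdot5$&2&2&\\
$\alt(6)$&$2^5\cdot3^2\cdot5$&4&3&$(2,6)$, $(5,4)$\\
$\alt(7)$&$2^4\cdot3^2\cdot5\cdot7$&2&3&$(p,4)$ for $p\le7$\\
$\alt(8)$&$2^7\cdot3^2\cdot5\cdot7$&2&7&\\
$\alt(9)$&$2^7\cdot3^4\cdot5\cdot7$&2&7&$(2,8)$\\
$\PSL(2,7)$&$2^4\cdot3\cdot7$&2&3&\\
$\PSL(2,11)$&$2^3\cdot3\cdot5\cdot11$&2&5&\\
$\PSL(3,4)$&$2^8\cdot3^3\cdot5\cdot7$&12&4&$(3,6)$\\
$\PSL(4,3)$&$2^9\cdot3^6\cdot5\cdot13$&4&26&\\
$\PSU(3,3)$&$2^6\cdot3^3\cdot7$&2&6&\\
$\PSU(4,2)$&$2^7\cdot3^4\cdot5$&2&4&\\
$\PSU(4,3)$&$2^{10}\cdot3^6\cdot5\cdot7$&8&6&$(2,10)$\\
$\PSU(5,2)$&$2^{11}\cdot3^5\cdot5\cdot11$&2&10&\\
$\Sp(4,4)$&$2^{10}\cdot3^2\cdot5^2\cdot17$&4&18&\\
$\Sp(6,2)$&$2^9\cdot3^4\cdot5\cdot7$&1&7&\\
$\Sp(8,2)$&$2^{16}\cdot3^5\cdot5^2\cdot7\cdot17$&1&28&\\
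$\Omega(7,3)$&$2^{10}\cdot3^9\cdot5\cdot7\cdot13$&2&27&\\
$\Omega^+(8,2)$&$2^{13}\cdot3^6\cdot5^2\cdot7$&6&8&$(3,10)$\\
$\Omega^-(8,2)$&$2^{13}\cdot3^4\cdot5\cdot7\cdot17$&2&27&\\
$G_2(3)$&$2^7\cdot3^6\cdot7\cdot13$&2&14&\\
$G_2(4)$&$2^{13}\cdot3^3\cdot5^2\cdot7\cdot13$&2&12&\\
${}^3D_4(2)$&$2^{12}\cdot3^5\cdot7^2\cdot13$&3&24&\\
$F_4(2)$&$2^{25}\cdot3^6\cdot5^2\cdot7^2\cdot13\cdot17$&2&44&\\
${}^2B_2(8)$&$2^6\cdot3\cdot5\cdot7\cdot13$&3&8&$(13,11)$\\
${}^2F_4(2)'$&$2^{12}\cdot3^3\cdot5^2\cdot13$&2&26&\\
$M_{11}$&$2^4\cdot3^2\cdot5\cdot11$&1&5&$(11,7)$\\
$M_{12}$&$2^7\cdot3^3\cdot5\cdot11$&2&6&$(2,8)$, $(11,7)$\\
$M_{22}$&$2^8\cdot3^2\cdot5\cdot7\cdot11$&2&6&$(2,8)$, $(11,7)$\\
$M_{23}$&$2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$&1&11&$(23,21)$\\
$M_{24}$&$2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$&1&11&$(23,21)$\\
$J_1$&$2^3\cdot3\cdot5\cdot7\cdot11\cdot19$&1&7&$(19,17)$\\
$J_2$&$2^8\cdot3^3\cdot5^2\cdot7$&2&6&$(2,8)$\\
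$J_3$&$2^8\cdot3^5\cdot5\cdot17\cdot19$&2&9&$(17,15)$, $(19,17)$\\
$\mathrm{Suz}$&$2^{14}\cdot3^7\cdot5^2\cdot7\cdot11\cdot13$&2&12&$(2,14)$
\end{tabular}
\end{table}

For (b), compare $v_p(|\Aut(T)|)$ with $\beta_q(R)$, for those $p$ with $T\notin\Lie(p)$. The first is at most the second unless $p$ occurs in a pair $(p,n_1)$ in the last column. In that case $v_p(|\Aut(T)|)\le\beta_q(n_1)$, so we may assume that $n<n_1$. By the list of Hiss and Malle~\cite{HM} (see also~\cite{JLPW}), the only such representations are the following.
\[
\begin{array}{c|l|c|l|c|c}
p&L&n&\text{restrictions}&v_p(|A|)\le{}&\beta_q(n)\\ \hline
2&3.\alt(6)&3&f\text{ even},\ A=T&3&3\\
2&\alt(6)&4&|A:T|\le2&4&4\\
2&3.\PSU(4,3)&6&f\text{ even},\ |A:T|\le2&8&8\\
2&3.M_{22},\ J_2&6&f\text{ even}&8&8\\
2&3.\mathrm{Suz}&12&f\text{ even}&14&17\\
3&4.\PSL(3,4)&4&3\nmid|A:T|&2&2\\
3&2.\Omega^+(8,2)&8&3\nmid|A:T|&5&5\\
5&3.\alt(6),\ 3.\alt(7)&3&f\text{ even}&1&1
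\end{array}
\]
When $3$ divides $|Z(L)|$, it divides $q-1$, and so $f$ is even. The $6$-dimensional modules for $J_2$ have field of definition $\F_4$, so $f$ is even there too. The group $A/T$ lies in the stabiliser of the representation in $\Out(T)$. These stabilisers are recorded in~\cite[\S4.3]{BHR} and~\cite{JLPW}, and they give the remaining restrictions. The last two columns show that (b) holds. This proves Proposition~\ref{P}, and with it Theorems~\ref{T1} and~\ref{T2}.\hfill\qed

\begin{proof}[Proof of Corollary~\ref{C1}]
By Lemma~\ref{Larith}(e), $(p-1)\beta_q(d_i)\le\eta_qd_i-1$. Summing over the components gives the first inequality. For $d=mp^j$, a group attaining $\beta_q(d)$ has $(p-1)\nu_p(G)=\eta_qd-1$, so equality holds, with $r=1$.

If $\beta_q(d_i)>0$, then Table~\ref{Tab1} shows that $(2-\eta_q)d_i\ge1$. Hence $(p-1)\beta_q(d_i)\le2(d_i-1)$ in all cases, which gives the second inequality. It is an equality for $\SL(2,3)$, for $3.\alt(7)\le\GL(3,25)$, for $2.\alt(7)\le\GL(4,7)$, and for direct powers of these groups.
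\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S5}

Example~\ref{Ex1} gives the lower bound. If $\chr K=0$, reduce modulo a prime larger than both $3$ and $|G|$. The representation stays faithful and completely reducible, and $\alpha_K$ does not change. So we may assume that $\chr K>0$. Put $c'(G)=c_p(G/O_p(G))$. This has three properties.
\begin{itemize}
\item If $N\trianglelefteq G$, then $c'(G)\le c'(N)+c_p(G/N)$, because $O_p(N)\le O_p(G)$.
\item If $G$ is a subdirect product of groups $G_i$, then $c'(G)\le\sum_ic'(G_i)$, because the kernel of $G\to\prod_iG_i/O_p(G_i)$ is a $p$-group.
\item If $Z$ is central in $G$, then $c'(G)=c'(G/Z)$. Indeed, the preimage of $O_p(G/Z)$ is nilpotent, and so is the direct product of $O_p(G)$ and a $p'$-group.
\end{itemize}
We prove that $c'(G)\le\alpha_K(d)$ by induction on $d$. For $d=1$ we have $c'(G)=0$. For $d\ge2$, apply Lemma~\ref{Lred}. Case (iii) does not occur. By the three properties, the arguments of \S\ref{SS1} and \S\ref{SS3} apply to cases (i), (ii) and (iv), with $c'$ and $\alpha_K$ in place of $w$ and $F_q$.

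In case (v) with $\ell\ne p$, Lemma~\ref{Lsp}(d) gives $c'(G)\le c_p(G/Z)\le\alpha_K(d)$. If $\ell=p$, then $c'(G)\le c_p(G/M)$. As $G/M$ is an irreducible subgroup of $\GL(2a,p)$, Theorem~\ref{T1} bounds this by $\alpha_p(2a)$. If $p$ is not a Fermat prime, then $\alpha_p(2a)=v_p((2a)!)$ and $2a\le p^a=d$. If $p$ is a Fermat prime, then $2a/(p-1)\le3a/p$. Comparing terms with Legendre's formula gives $\alpha_p(2a)\le v_p((3a)!)$, and $3a\le d$. In both cases $c'(G)\le v_p(d!)\le\alpha_K(d)$.

In case (vi), apply Proposition~\ref{P}(a) with $\chr K$ in place of $p$. Each $|A(L_i):T(L_i)|$ divides $n!$, so
\[
c'(G)\le c_p(G/Z)\le t\,v_p(n!)+v_p(t!)\le v_p((tn)!)\le v_p(d!)\le\alpha_K(d).
\]
This proves Theorem~\ref{T3}.\hfill\qed

\medskip
Our last result is the exact form of the final corollary of~\cite{GGLV}.

\begin{corollary}\label{C2}
Let $1\le r\le d$, and let $(w,F)$ be $(c_p,\alpha_q)$ or $(\nu_p,\beta_q)$. Among the subgroups $G$ of $\GL(d,q)$ whose natural module has composition length at least $r$, the maximum of $w(G/O_p(G))$ is
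\[
\max\{F(d_1)+\dots+F(d_r):d_1+\dots+d_r=d,\ d_i\ge1\},
\]
and a completely reducible group attains it. If $w=c_p$ and $\eps_q=1$, this maximum equals
\[
\fl{\frac{d-\max\{r,s_p(d)\}}{p-1}}.
\]
\end{corollary}
\begin{proof}
The group $G/O_p(G)$ acts faithfully and completely reducibly on the direct sum of the composition factors of $\F_q^d$. The upper bound follows from Theorems~\ref{T1} and~\ref{T2}, on merging summands by Lemma~\ref{Larith}(a). Direct products of the groups in Section~\ref{S3} attain it.

In the special case, $(p-1)\sum_iF(d_i)=d-\sum_is_p(d_i)$, and $\sum_is_p(d_i)\ge\max\{r,s_p(d)\}$. Conversely, let $r'$ be the least integer with $r'\ge\max\{r,s_p(d)\}$ and $r'\equiv d\pmod{p-1}$. Start from the base $p$ expansion of $d$, and repeatedly split some term $p^j$ into $p$ copies of $p^{j-1}$. Since $r'\le d$, we reach an expression for $d$ as a sum of $r'$ powers of $p$. The corresponding direct product has $c_p(G)=(d-r')/(p-1)$, which is the stated value.
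\end{proof}

\end{document}
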